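\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Orders of transversal gates of quantum codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Key words}: Quantum codes, transversal gates,
Eastin--Knill theorem, non-additive codes.}

\begin{abstract}
We find the growth rate of the largest order of a transversal gate on a
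quantum code. For $n$ qudits of dimension $q$ and distance $d$, this
order is $n^{(q-1+o(1))n/2}$ if and only if $d=n^{o(1)}$, and then every
integer up to a bound of this size occurs as an order. In particular,
for any fixed $d\geq 2$, the shortest qubit code of distance $d$ with a
transversal rotation by $2\pi/m$ has length
$(2+o(1))\log m/\log\log m$. For qubit codes of small constant relative
distance the largest order is $2^{\Theta(n)}$.
\end{abstract}

\maketitle

\section*{Introduction}

Transversal gates, that is, tensor products of one-qudit unitaries that
preserve a quantum code, are the basic operations of fault-tolerant
computation. By the theorem of Eastin and Knill \cite{EK}, on a code of
distance at least $2$ they induce a finite group of logical gates. For
qubit stabilizer codes the diagonal ones have order a power of two
\cite{AJ}, and a non-degenerate stabilizer code of distance $3$ needs
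$2^{\ell+1}-1$ qubits for a rotation by $2\pi/2^\ell$ \cite{KBK}.
General codes do better. Kubischta and Teixeira \cite{KT} obtained
rotations by $2\pi/m$ on permutation-invariant codes of length linear in
$m$, and Zhang, Wu, Huang and Zeng \cite{ZWHZ} found codes of distance
$3$ with $m=18$ on seven qubits and $m=32$ on eight. He, Lu and Zeng
\cite{HLZ} ask which diagonal transversal groups occur for a given
length, dimension and distance.

We answer this question asymptotically for one logical qubit. Our main
result says that for every local dimension $q\geq2$ there is a constant
$C$ such that, whenever
$$2\leq m\leq\left(\frac{n}{(d\log n)^C}\right)^{(q-1)n/2},$$
some code of length $n$ and distance $d$ has a transversal logical
rotation by $2\pi/m$. This is Theorem~\ref{main} in
Section~\ref{construction}.

In Section~\ref{orders} we reduce the problem to one about random words,
and we bound the order of a transversal gate on an arbitrary code in
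terms of its length and distance. The bound shows that the exponent
$(q-1)/2$ cannot be improved, and that it is reached precisely when
$d=n^{o(1)}$, see Corollary~\ref{growth}.

Liu and Zhou \cite{LZ} proved a polynomial bound on the precision of
transversal rotations under additional hypotheses. For arbitrary codes,
a finite classification of diagonal transversal gates is given in
\cite{HZHZ}, and a structure theorem with a bound on the angle in
\cite{angle}. We know these two recent preprints only from excerpts, and
we claim no priority for the determinant bound in
Theorem~\ref{upper}$(i)$. Non-stabilizer codes with addressable phase
gates of order $2^\ell$ are constructed in \cite{WLC,lengths}. At fixed
distance, exponential orders are easy to obtain by writing the qudits of
a code over $\ZZ/m$ in binary. We know of no earlier codes that correct
an error and have a gate of superexponential order.

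Section~\ref{short} applies these results to the length of qubit codes.
At any fixed distance, a rotation by $2\pi/2^\ell$, which lies in level
$\ell$ of the Clifford hierarchy, needs only $(2+o(1))\ell/\log\ell$
qubits. There we also treat codes of linear distance.

\section{Admissible orders of transversal gates}
\label{orders}

This section translates the existence of a transversal gate into
congruences and conditions on marginals, and derives an upper bound for
its order. We write $\log$ for the logarithm in base $2$,
$\NN=\{0,1,\ldots\}$ and $\omega(t)=\exp(2\pi\sqrt{-1}\,t)$.

Fix $q\geq 2$ and let $Q=\{0,\ldots,q-1\}$. The space
$(\CC^q)^{\otimes n}$ has the orthonormal basis $|x\rangle$, $x\in Q^n$.
An $((n,K,d))_q$ \emph{code} is a subspace of dimension $K$ whose
orthogonal projector $\Pi$ satisfies $\Pi E\Pi\in\CC\Pi$ for every
operator $E$ acting on fewer than $d$ factors \cite{KL}. We always assume
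$K\geq2$ and $d\geq 2$, so that $d\leq n$, and we put
$$k=d-1,\qquad N=(q-1)n.$$
A \emph{transversal gate} is a unitary $U=U_1\otimes\cdots\otimes U_n$
that preserves the code. The factors $U_i$ need not be equal. The
\emph{order} of $U$ is the least $m\geq 1$ such that $U^m$ is a scalar
on the code. For $K=2$, we say that a $2\times2$ unitary matrix is
transversal if, in a chosen orthonormal basis of the code, it is induced
up to a scalar by a transversal gate. We are interested in
$$P_m=\diag\big(1,\omega(1/m)\big)\qquad\text{and}\qquad
\mathsf{X}=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

For $x\in Q^n$ let $\hat x\in\{0,1\}^N$ be the vector with coordinates
$\hat x_{i,a}$, $1\leq i\leq n$, $1\leq a<q$, where $\hat x_{i,a}=1$
exactly when $x_i=a$. For $\sigma\in\RR^N$ we write
$\sigma(x)=\sigma\cdot\hat x$. A unitary change of basis in each factor
does not affect the distance. So we may diagonalize the $U_i$ and rescale
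them to get
$$U|x\rangle=\omega(\sigma(x))\,|x\rangle,\qquad x\in Q^n.$$
We call $\sigma$ a \emph{signature} of $U$, as is done for diagonal
automorphisms of hypersurfaces in \cite{GL}.

\begin{lemma}\label{basic}
Let $U$ be a transversal gate with signature $\sigma$ on an
$((n,K,d))_q$ code. Let $\psi_1,\ldots,\psi_K$ be an orthonormal basis of
the code with $U\psi_j=\omega(\theta_j)\psi_j$, and let $X_j$ be the
random word equal to $x$ with probability $|\langle x|\psi_j\rangle|^2$.
Then $\sigma(X_j)\equiv\theta_j\pmod 1$, and $\EE f(\hat X_j)$ is
independent of $j$ for every polynomial $f$ of degree at most $k$.
\end{lemma}

\begin{proof}
The first claim follows by comparing coefficients in
$U\psi_j=\omega(\theta_j)\psi_j$. If $f$ is a monomial of degree at most
$k$, the operator $E|x\rangle=f(\hat x)|x\rangle$ acts on at most $k$
factors, and $\EE f(\hat X_j)=\langle\psi_j|E|\psi_j\rangle$.
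\end{proof}

\begin{definition}\label{admissible}
An integer $m\geq2$ is \emph{$k$-admissible in length $n$} if there are
$\sigma\in\RR^N$, $\theta\in\RR$ and random words $X_0,X_1\in Q^n$ such
that
\begin{enumerate}[$(a)$]
\item $\sigma(X_j)\equiv\theta+j/m\pmod 1$ with probability one, for
$j=0,1$;
\item $\EE f(\hat X_0)=\EE f(\hat X_1)$ for every polynomial $f$ of
degree at most $k$.
\end{enumerate}
\end{definition}

Condition $(b)$ says that $X_0$ and $X_1$ have the same law on any $k$
positions. By $(a)$ their supports are disjoint, so $k<n$. By
Lemma~\ref{basic}, admissibility is necessary for the existence of an
$((n,2,d))_q$ code with transversal $P_m$. It is the linear part of the
search procedure of \cite{ZWHZ}, and the construction of codes from
distributions with equal marginals goes back to \cite{KLV}, see also
\cite{MO}. We now show that a few extra qudits make the condition
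sufficient.

\begin{proposition}\label{criterion}
There is a constant $C_0=C_0(q)$ with the following property. If $m$ is
$k$-admissible in length $n$, then for every
$n'\geq n+C_0\min\{n,k\log n\}$ there is an $((n',2,k+1))_q$ code with
transversal $P_m$. If $q=2$, we may require that $\mathsf X$ be
transversal too.
\end{proposition}

\begin{proof}
If $q=2$, we first modify the words. Append a position where both words
are $0$, and choose the new entry of $\sigma$ so that the sum of all
entries is $2\theta+1/m$. The complementary word $\overline{X}_j$ then
satisfies $\sigma(\overline{X}_j)\equiv\theta+(1-j)/m$. Replacing $X_j$
by the even mixture of $X_j$ and $\overline{X}_{1-j}$ preserves $(a)$
and $(b)$, and now $X_1$ has the law of $\overline{X}_0$. We keep the
notation $n$, $N$ for the new words.

Let $q$ be arbitrary. There is a linear map $S\colon\FF_2^N\to\FF_2^r$
whose kernel contains no non-zero vector of weight at most $2k$, with
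$r=\min\{N,\lceil 2k\log(N+1)\rceil\}$. Indeed, one takes the identity or
a random map, since there are fewer than $(N+1)^{2k}$ such vectors. By
\cite{CS} there is a binary CSS code of length $O(r+k)$ and distance at
least $k+1$ that encodes at least $r$ qubits. It contains orthonormal
vectors $\phi_y$, $y\in\FF_2^r$, such that each translation
$\phi_y\mapsto\phi_{y+y'}$ is induced by a product of Pauli matrices. We
view it as a qudit code through $\CC^2\subseteq\CC^q$, which keeps its
distance. Put
$$\psi_j=\sum_{x}\sqrt{\Pr(X_j=x)}\;|x\rangle\otimes\phi_{S\hat x},
\qquad j=0,1.$$

Let $E=E_1\otimes E_2$ act on at most $k$ factors. We have
$\langle\phi_y|E_2|\phi_{y'}\rangle=c\,\delta_{yy'}$ for a constant $c$,
and $\langle x|E_1|x'\rangle=0$ unless $x$ and $x'$ differ in at most $k$
positions. For such words, $S\hat x=S\hat x'$ forces $x=x'$. As the
supports of $X_0$ and $X_1$ are disjoint, we get
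$$\langle\psi_i|E|\psi_j\rangle
=\delta_{ij}\,c\;\EE\langle X_j|E_1|X_j\rangle,$$
and by $(b)$ the expectation does not depend on $j$. Hence $\psi_0$ and
$\psi_1$ span a code of distance $k+1$.

The diagonal gate with signature $\sigma$, extended by the identity,
induces $P_m$ by $(a)$. For $q=2$, the product of
$\mathsf X^{\otimes n}$ and the translation by $S(1,\ldots,1)$ exchanges
$\psi_0$ and $\psi_1$. Finally, we reach the length $n'$ by adding qudits
in the state $|0\rangle$.
\end{proof}

\begin{theorem}\label{upper}
The order $m$ of a transversal gate on an $((n,K,d))_q$ code satisfies
$$(i)\quad m\leq(2n)^{N/2},\qquad\qquad
(ii)\quad m\leq\left(2^{10}\,\frac nk\,\ln\frac{4N}{k}\right)^{N/2}.$$
\end{theorem}

\begin{proof}
We use the notation of Lemma~\ref{basic}. Let $\Lambda\subseteq\ZZ^N$ be
generated by the differences $\hat x-\hat x'$, where $x$ and $x'$ lie in
the support of the same $X_j$, and let $\Lambda'=\ZZ^N\cap\RR\Lambda$.
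The form $\sigma$ takes integer values on $\Lambda$. Pick $x_j$ in the
support of $X_j$. Then $\EE\hat X_j\in\hat x_j+\RR\Lambda$, and since
these means are equal, $\hat x_j-\hat x_1\in\Lambda'$. Thus
$[\Lambda':\Lambda](\theta_j-\theta_1)\in\ZZ$ for all $j$, and $m$
divides $[\Lambda':\Lambda]$. The covolume of $\Lambda'$ in $\RR\Lambda$
is at least $1$, and $\Lambda$ is generated by vectors of length at most
$\sqrt{2n}$. Hadamard's inequality gives $(i)$.

For $k\leq3$, $(ii)$ follows from $(i)$, so let $k\geq 4$. By
Carath\'eodory's theorem we may replace $X_1$ by a random word with the
same moments up to order $k$, supported on a subset $T$ of its support
with
$$|T|\leq\sum_{j\leq k}\binom Nj\leq(\mathrm{e}N/k)^k
\leq\tfrac14(4N/k)^k.$$
Fix $x_0\in T$, define $\rho\in(0,\frac12)$ by
$\rho^{-2}=2^{10}\,\frac nk\ln\frac{4N}k$, and consider the symmetric
convex set
$$B=\big\{\tau\in[-\rho,\rho]^N:\
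|\tau\cdot(\hat x-\hat x_0)|\leq k/16\ \text{ for all }x\in T\big\}.$$
By Hoeffding's inequality, a uniform point of the cube violates a given
one of these conditions with probability at most
$2\exp\big(-(k/16)^2/(4n\rho^2)\big)=2(4N/k)^{-k}$. So $B$ has volume at
least $\frac12(2\rho)^N\geq\rho^N$.

Suppose that $m>\rho^{-N}$. Then two of the sets $l\sigma+B$,
$0\leq l<m$, meet in $\RR^N/\ZZ^N$. Hence $l\sigma\equiv\tau$ modulo
$\ZZ^N$ for some $0<l<m$ and some $\tau\in 2B$. As $U^l$ is not a scalar
on the code, $l(\theta_j-\theta_1)\notin\ZZ$ for some $j$. The function
$y(x)=\tau\cdot(\hat x-\hat x_0)$ takes integer values of modulus at most
$k/8$ on $T$, and no integer value on the support of $X_j$. Therefore
$$\prod_{v\in\ZZ,\ |v|\leq k/8}\big(y(x)-v\big)^2$$
vanishes on $T$ and is positive on the support of $X_j$. Its degree is at
most $k/2+2\leq k$, which contradicts Lemma~\ref{basic}.
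\end{proof}

\section{Construction of gates of prescribed order}
\label{construction}

Here we prove that all integers up to nearly the bound of
Theorem~\ref{upper} are admissible. We first solve the problem with
integer vectors in place of words, for first moments in
Lemma~\ref{relations} and for higher moments in Lemma~\ref{moments}. We
then encode integer vectors as words, with almost no loss of length.

The first lemma uses a chain of congruences in which each weight is a
fixed multiple of the previous one, up to a digit. A chain with ratio
$-2$ gives the automorphisms of exponential order of cubic hypersurfaces
in \cite{GL}. We get a large ratio from coefficients $\pm1$ by means of
Hadamard matrices, which serve a similar purpose in the work of H\aa stad
\cite{Ha} and of Alon and V\~u \cite{AV} on threshold gates.

Let $h\geq2$ be a power of two and let $L$ be a positive multiple of $h$.
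Let $V$ be the free abelian group with basis $u$ and $e_j,f_j$,
$0\leq j<L$. A \emph{column} is the set of the $2L/h$ vectors $e_j,f_j$
with $j$ in a given class modulo $h$.

\begin{lemma}\label{relations}
Let $2\leq m<h^L$. There are a homomorphism $w\colon V\to\ZZ$ with
$w(u)=1$, finitely many elements $R\in V$ and real numbers $\nu_R$ such
that
\begin{enumerate}[$(i)$]
\item $w(R)\equiv0\pmod m$ for every $R$;
\item the coordinates of each $R$ in any column have $\ell^1$-norm at
most $2$, and its $u$-coordinate has modulus less than $h$;
\item $u=\sum_R\nu_RR$ and $\sum_R|\nu_R|\leq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c_j=\lfloor m/h^{L-j}\rfloor$ for $0\leq j\leq L$. Then $c_0=0$,
$c_L=m$ and $c_{j+1}=hc_j+m_j$ with $0\leq m_j<h$. Let $a$ be the first
index with $c_a\neq0$, so that $1\leq c_a<h$. Let $G$ be the $L\times L$
block diagonal matrix whose blocks are Sylvester's Hadamard matrix of
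order $h$. The blocks have entries $\pm1$, and $G^2=hI$. Define
$w(e_j)=c_j$ and $w(f_j)=\sum_lG_{jl}c_l$. With the convention $e_L=0$,
we take the elements
$$R_j=\sum_lG_{jl}e_l-f_j,\qquad
R'_j=\sum_lG_{jl}f_l-e_{j+1}+m_ju,\qquad R_*=e_a-c_au,$$
where $0\leq j<L$. On each of them $w$ is $0$ or $\pm m$, and $(ii)$ is
clear. Moreover,
$$R'_j+\sum_lG_{jl}R_l=he_j-e_{j+1}+m_ju.$$
We multiply by $h^{a-j-1}$ and sum over $a\leq j<L$. Since
$\sum_{j\geq a}h^{a-j-1}m_j=h^{a-L}m-c_a$, we obtain
$$h^{a-L}m\,u=-R_*+\sum_{j=a}^{L-1}h^{a-j-1}
\Big(R'_j+\sum_lG_{jl}R_l\Big).$$
Now $h^{a-L}m\geq c_a\geq1$, and the moduli of the coefficients on the
right add up to at most $1+\frac{h+1}{h-1}\leq4$.
\end{proof}

\begin{lemma}\label{moments}
Let $v=\sum_\alpha\nu_\alpha v_\alpha$ be a finite sum in a
finite-dimensional real vector space, with
$\sum_\alpha|\nu_\alpha|\leq4$. There are random vectors $Y_0,Y_1$, each
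of which is always a sum of at most $16k^3$ of the $v_\alpha$,
repetitions allowed, such that $Y_0$ and $v+Y_1$ have the same moments up
to order $k$.
\end{lemma}

\begin{proof}
For $1\leq j\leq k$ let
$$\gamma_j=\frac1{j^2}\prod_{\substack{1\leq i\leq k\\ i\neq j}}
\frac{i^2}{i^2-j^2}
=\frac{2(-1)^{j-1}}{j^2}\cdot\frac{(k!)^2}{(k-j)!\,(k+j)!}.$$
Then $\sum_j|\gamma_j|\leq\pi^2/3<4$. By Lagrange interpolation at the
nodes $1,4,\ldots,k^2$, the sum $\sum_j\gamma_jj^{2l}$ equals $1$ for
$l=1$ and $0$ for $2\leq l\leq k$.

Let $J_0$ and $J_1$ be random vectors that take the value $j^2v_\alpha$
with probability $\max\{\nu_\alpha\gamma_j,0\}/16$ and
$\max\{-\nu_\alpha\gamma_j,0\}/16$, respectively, and are $0$ otherwise.
Let $Y_i$ be the sum of $F$ independent copies of $J_i$, where $F$ is an
independent Poisson variable of mean $16$. For a linear form $\varphi$
tending to $0$,
\begin{align*}
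\ln\EE\exp\varphi(Y_0)-\ln\EE\exp\varphi(Y_1)
&=\sum_{\alpha,j}\nu_\alpha\gamma_j
\big(\exp(j^2\varphi(v_\alpha))-1\big)\\
&=\varphi(v)+O(\|\varphi\|^{k+1}).
\end{align*}
So $Y_0$ and $v+Y_1$ have the same moments up to order $k$.

Conditionally on $F$, these moments are polynomials in $F$ of degree at
most $k$. We may therefore replace $F$ by any $\NN$-valued variable with
the same first $k$ moments. The number of fixed points of a uniform
permutation of $k$ letters has all factorial moments of order at most $k$
equal to $1$, like a Poisson variable of mean $1$. We take for $F$ the
sum of $16$ independent copies of it. Then $F\leq16k$, and each $J_i$ is
a sum of at most $k^2$ of the $v_\alpha$.
\end{proof}

The coordinates of these random vectors take many values. Storing each
one on several qudits would lose the constant in the exponent. Instead,
we represent repeated copies of a weight by disjoint lines or planes in a
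finite vector space, as in the batch codes of \cite{IKOS}. The marginals
must also depend on the stored vector through polynomials of low degree.
For this, the choices made for a few copies must not be influenced by the
presence of the others, which the next lemma ensures.

\begin{lemma}\label{choices}
Let $O_t$, $t\in T$, be at most $s$ disjoint sets of size $2s^2$. Let
$\Gamma$ be a graph on their union with no edge inside any $O_t$ and at
most one edge between any two of them. For $v=(v_t)\in\prod_tO_t$ put
$$P_\Gamma(v)=\sum_I\ \prod_{t\in T}
\frac{(-1)^{|I\cap O_t|-1}}{|I\cap O_t|},$$
where $I$ runs over the independent sets of $\Gamma$ that contain all the
$v_t$. Then $P_\Gamma$ is a probability distribution, under which no two
of the $v_t$ are adjacent. Its marginal on $T'\subseteq T$ is
$P_{\Gamma'}$, where $\Gamma'$ is the graph induced on
$\bigcup_{t\in T'}O_t$.
\end{lemma}

\begin{proof}
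Fix $t\in T$ and sum over $v_t$. Each $I$ is counted $|I\cap O_t|$ times,
which cancels one denominator. For fixed $I'=I\setminus O_t$, the set
$I\cap O_t$ runs over the non-empty subsets of the set of vertices of
$O_t$ with no neighbour in $I'$. The latter set is non-empty, so the
signs add up to $1$. This proves the claim on marginals and, on removing
all indices, that the total mass is $1$.

If two of the $v_t$ are adjacent, then $P_\Gamma(v)=0$. Otherwise, let
$A_t$ be the set of non-isolated vertices in $O_t\setminus\{v_t\}$ and
let $n_t$ be the number of isolated ones. Then $|A_t|\leq s-1$ and
$n_t\geq2s^2-s$. We sum first over the isolated vertices in $I$, using
$$\sum_{j}\binom{n_t}j\frac{(-1)^{j}}{l+j+1}
=\int_0^1x^l(1-x)^{n_t}\,dx=\frac{l!\;n_t!}{(n_t+l+1)!}.$$
This gives
$$P_\Gamma(v)\prod_t(n_t+1)=\sum_{(D_t)}\ \prod_t
\frac{(-1)^{|D_t|}\,|D_t|!\;(n_t+1)!}{(n_t+|D_t|+1)!},$$
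where the sum is over the families $D_t\subseteq A_t$ that form an
independent set together with the $v_t$. The empty family contributes
$1$. The moduli of all terms, including this one, add up to at most
$$\prod_t\sum_{l\geq0}\Big(\frac{|A_t|}{n_t+2}\Big)^l
\leq\Big(1-\frac1{2s}\Big)^{-s}\leq2.$$
Hence $P_\Gamma(v)\geq0$.
\end{proof}

\begin{lemma}\label{block}
Let $s\geq1$, let $p>4s^3$ be prime, and put $b=p^8$ and
$g=(q-1)(p^8-4s^3p^7)$. Let $w_1,\ldots,w_g\in\RR$. There are
$\sigma\in\RR^{(q-1)b}$ and random words $W_z\in Q^b$, one for each
$z=(z_j^+,z_j^-)_j\in\NN^{2g}$ with sum of entries at most $s$, such that
\begin{enumerate}[$(i)$]
\item $\sigma(W_z)=\sum_j(z_j^+-z_j^-)w_j$ with probability one;
\item for every monomial $f$, the function $z\mapsto\EE f(\hat W_z)$ is
given by a polynomial of degree at most $\deg f$.
\end{enumerate}
\end{lemma}

\begin{proof}
We index the positions by $\FF_p^8$. Choose $4s^3$ distinct vectors of
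the form $(1,\alpha,\ldots,\alpha^7)$, $\alpha\in\FF_p$, and call them
directions. Any eight or fewer are linearly independent. Split them into
$2s^3$ disjoint ordered pairs, and split the pairs into sets
$O_1,\ldots,O_s$ of size $2s^2$.

There are $4s^3p^7$ lines parallel to a direction. The real functions on
$\FF_p^8$ with sum zero on all these lines form a space of dimension at
least $p^8-4s^3p^7$. So there is a set $\Omega$ of that many points at
which the values of such a function can be prescribed freely. We index
the given numbers as $w_{i,a}$, $i\in\Omega$, $1\leq a<q$. For each $a$,
let $i\mapsto\sigma_{i,a}$ be a function in this space with
$\sigma_{i,a}=w_{i,a}$ on $\Omega$.

For $i\in\Omega$ and a pair $v=(\delta,\delta')$, let
$$B^-(i,v)=i+\FF_p^*\delta,\qquad
B^+(i,v)=i+\FF_p^*\delta+\FF_p^*\delta'.$$
Using the vanishing of the line sums once or twice, we find
\begin{equation}\label{linesum}
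\sum_{j\in B^\pm(i,v)}\sigma_{j,a}=\pm w_{i,a}.
\end{equation}

Given $z$, take $z^\pm_{i,a}$ tokens with the label $(i,a,\pm)$, for all
$i$ and $a$. Place the tokens in distinct slots $t\in\{1,\ldots,s\}$
uniformly at random. Let $T$ be the set of occupied slots and let
$(i_t,a_t,\epsilon_t)$ be the label in slot $t$. For $t\neq t'$ in $T$,
join $v\in O_t$ to $v'\in O_{t'}$ if $B^{\epsilon_t}(i_t,v)$ meets
$B^{\epsilon_{t'}}(i_{t'},v')$. In that case $i_t-i_{t'}$ is a linear
combination of the four directions in $v$ and $v'$, in which the first
members of both pairs have non-zero coefficients. A vector is a
combination of at most four directions in at most one way, so there is at
most one edge between $O_t$ and $O_{t'}$.

Choose $(v_t)$ according to Lemma~\ref{choices}. The sets
$B^{\epsilon_t}(i_t,v_t)$ are pairwise disjoint. Let $W_z$ have the
letter $a_t$ on the set of slot $t$, and $0$ outside these sets. Then
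$(i)$ follows from \eqref{linesum}.

For $(ii)$ it is enough to consider the probability that $W_z$ has given
non-zero letters in $l$ given positions. We decompose this event
according to the partition of the positions into classes covered by the
same token, say $l'\leq l$ classes, and according to the $l'$-tuple of
distinct tokens that cover them. The slots of these tokens form a uniform
injective $l'$-tuple. By the statement on marginals in
Lemma~\ref{choices}, the joint law of their sets therefore depends only
on their labels, and not on $z$. The number of $l'$-tuples of distinct
tokens with prescribed labels is a product of falling factorials in the
entries of $z$, of total degree $l'$. Summing over partitions and labels
proves $(ii)$.
\end{proof}

\begin{theorem}\label{main}
For every $q\geq2$ there is a constant $C$ with the following property.
If $n,d\geq2$ and
$$2\leq m\leq\left(\frac{n}{(d\log n)^C}\right)^{(q-1)n/2},$$
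then there is an $((n,2,d))_q$ code with transversal $P_m$. If $q=2$, we
may require that $\mathsf X$ be transversal too.
\end{theorem}

\begin{proof}
We begin with the parameters. The hypothesis implies $n>(d\log n)^C$, and
we take $C$ large. Put $\lambda=\lceil\log n\rceil$ and $s=32k^3$. Choose
a prime $p$ with $4s^3\lambda\leq p\leq8s^3\lambda$, and let $b,g$ be as
in Lemma~\ref{block}. Thus
$$b=(d\log n)^{O(1)},\qquad g\geq(q-1)\,b\,(1-1/\lambda).$$
Let $h\geq 2$ be the power of two with
$n/(2b\lambda)<h\leq n/(b\lambda)$, and put
$$r=\lfloor n/(hb)\rfloor-1,\qquad L=h\lfloor rg/2\rfloor.$$
Since $rhb\geq n(1-2/\lambda)$ and $h\leq N/\lambda$, we have
$L\geq\frac N2(1-4/\lambda)$. As $h\leq2^\lambda$, it follows that
$$h^L\geq(h/16)^{N/2}>\big(n/(32b\lambda)\big)^{N/2}\geq m.$$
So Lemma~\ref{relations} applies.

Next we construct integer vectors. Let $\mathcal M=\NN^{4L}\times\ZZ$.
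The first $4L$ coordinates of $z\in\mathcal M$ are indexed by the vectors
$\pm e_j,\pm f_j$, and the last one, $z_u$, by $u$. Let $w(z)$ be the
value of $w$ on the corresponding element of $V$. For $R\in V$, let
$[R]\in\mathcal M$ record the positive and negative parts of its
coordinates along the $e_j$ and $f_j$, together with its $u$-coordinate.
The map $R\mapsto[R]-[-R]$ is additive and sends $u$ to $2[u]$. Hence
$$[u]=\sum_R\frac{\nu_R}2\,[R]-\sum_R\frac{\nu_R}2\,[-R].$$
We apply Lemma~\ref{moments} to this expression and put $Z_0=Y_0$ and
$Z_1=[u]+Y_1$. These random elements of $\mathcal M$ have the same
moments up to order $k$, and $w(Z_j)\equiv j\pmod m$. By
Lemma~\ref{relations}$(ii)$ they lie in the set $\mathcal M_0$ of those
$z$ whose coordinates over each column add up to at most $s$ and for
which $|z_u|\leq sh$.

It remains to pass to words. Each column has $2L/h\leq rg$ elements, so
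we can split it into $r$ groups of at most $g$ elements. To each group we
assign a block of $b$ positions, with the signature given by
Lemma~\ref{block} for the values of $w/m$ on the group, padded with
zeros. We add a last block of $2sh$ positions, with $\sigma_{i,a}=1/m$.

For $z\in\mathcal M_0$, let $W_z$ be the following random word with
independent blocks. On the block of a group it is the word of
Lemma~\ref{block} for the coordinates of $z$ over that group. On the last
block it is a uniform word in the letters $0,1$ with $sh+z_u$ ones. Then
$$\sigma(W_z)=\big(sh+w(z)\big)/m.$$
The probability that $l$ given positions of the last block all carry $1$
is $\binom{sh+z_u}{l}/\binom{2sh}{l}$, which has degree $l$ in $z_u$. By
Lemma~\ref{block}$(ii)$ and independence, $\EE f(\hat W_z)$ is a
polynomial in $z\in\mathcal M_0$ of degree at most $\deg f$, for every
monomial $f$.

Now sample $Z_j$ and then let $X_j=W_{Z_j}$. These words satisfy both
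conditions of Definition~\ref{admissible}. So $m$ is $k$-admissible in
length
$$rhb+2sh\leq n-hb/2\leq n-n/(4\lambda).$$
For $C$ large we have $n/(4\lambda)\geq C_0k\log n$, and
Proposition~\ref{criterion} completes the proof.
\end{proof}

Let $M_q(n,d)$ be the largest order of a transversal gate on an
$((n,K,d))_q$ code, over all $K\geq2$. We put $M_q(n,d)=1$ if there is no
such code.

\begin{corollary}\label{growth}
Fix $q\geq2$ and let $d=d(n)\geq2$. Then
$$\log M_q(n,d)=\Big(\frac{q-1}2+o(1)\Big)\,n\log n$$
if and only if $d=n^{o(1)}$. For fixed $d$ the error term is
$O(n\log\log n)$.
\end{corollary}

\begin{proof}
If $d=n^{o(1)}$, combine Theorems~\ref{upper}$(i)$ and \ref{main}.
Otherwise $d\geq n^\alpha$ for some $\alpha>0$ and infinitely many $n$,
and we may take $\alpha<1$. For these $n$, Theorem~\ref{upper}$(ii)$
gives $\log M_q(n,d)\leq\frac N2(1-\alpha+o(1))\log n$.
\end{proof}

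\section{An application to short qubit codes}
\label{short}

From now on $q=2$. Let $n(m,d)$ be the least $n$ for which there is an
$((n,2,d))_2$ code with transversal $P_m$.

\begin{corollary}\label{length}
If $m\to\infty$ and $2\leq d\leq(\log m)^{o(1)}$, then
$$n(m,d)=(2+o(1))\,\frac{\log m}{\log\log m}.$$
The same estimate holds if the whole dihedral group generated by $P_m$
and $\mathsf X$ is required to be transversal.
\end{corollary}

\begin{proof}
Theorem~\ref{upper}$(i)$ gives $n\log(2n)\geq2\log m$, whence the lower
bound. Fix $\varepsilon>0$ and let
$n=\lceil(2+\varepsilon)\log m/\log\log m\rceil$. Then
$\log n\sim\log\log m$ and $\log(d\log n)=o(\log n)$, so
Theorem~\ref{main} applies for large $m$.
\end{proof}

With $m=2^\ell$ this gives $(2+o(1))\ell/\log\ell$ qubits. At distance
$3$, the codes of \cite{KBK} and \cite{KT} for the same gate have length
exponential in $\ell$.

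When the distance is proportional to the length,
Theorem~\ref{upper}$(ii)$ allows only exponential orders. A random
signature attains them.

\begin{proposition}\label{linear}
We have $n(m,d)=O(d+\log m)$, with an absolute constant. Consequently,
$M_2(n,\lceil\delta n\rceil)=2^{\Theta(n)}$ for every sufficiently small
fixed $\delta>0$.
\end{proposition}

\begin{proof}
Choose $n=O(k+\log m)$ with $4m\sum_{l\leq2k}\binom nl\leq2^{n/2}$. By
Proposition~\ref{criterion}, it suffices to show that $m$ is
$k$-admissible in length $n$. Let $a\in(\ZZ/m)^n$ be uniform. For
$j=0,1$, let $\mu_j$ give mass $m2^{-n}$ to each word with
$a\cdot x\equiv j\pmod m$, and mass $0$ to the others. For
$A\subseteq\{1,\ldots,n\}$ put $\chi_A(x)=\prod_{i\in A}(-1)^{x_i}$. Then
$$\widehat\mu_j(A):=\sum_x\mu_j(x)\chi_A(x)
=\sum_{l\in\ZZ/m}\omega(-lj/m)\prod_{i=1}^n\frac{1\pm\omega(la_i/m)}2,$$
with the minus sign for $i\in A$. The term $l=0$ is
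$\delta_{A,\emptyset}$. For $l\neq0$ the factors are independent and have
mean square modulus $\frac12$, so the product has expected modulus at
most $2^{-n/2}$. Hence we can fix $a$ such that
$$\sum_{j=0}^1\ \sum_{|A|\leq2k}
|\widehat\mu_j(A)-\delta_{A,\emptyset}|\leq\tfrac12.$$

For each $j$, the matrix
$G=\big(\widehat\mu_j(A\triangle A')\big)_{|A|,|A'|\leq k}$ satisfies
$\|G-I\|\leq\frac12$ in the $\ell^1$ operator norm. Let $e_\emptyset$ be
the basis vector of the empty set. The Neumann series shows that
$c=G^{-1}e_\emptyset$ satisfies $\|c-e_\emptyset\|_1\leq1$, so
$f_j=\sum_Ac_A\chi_A$ is non-negative. The equation $Gc=e_\emptyset$ says
that $f_j\mu_j$ is a probability distribution that is uniform on any $k$
positions. These two distributions and $\sigma=a/m$ satisfy
Definition~\ref{admissible}. The last claim now follows from
Theorem~\ref{upper}$(ii)$.
\end{proof}

\begin{remark}
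Our results are asymptotic. The constant $C$ is large, and
Theorem~\ref{main} does not compete with the short codes of
\cite{ZWHZ,HLZ}. For $d$ of order $n^\alpha$ with $0<\alpha<1$, we have
not determined the exact growth rate of $M_q(n,d)$.
\end{remark}

\end{document}
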